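\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathsf N}}
\newcommand{\Zp}{\Z_p^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\longc}{,\dotsc,}
\newcommand{\longp}{+\dotsb+}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Kneser's theorem in characteristic $p$]%
  {Kneser's theorem in characteristic $p$ \\ and sets with $kA\ne\Zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
By Kneser's theorem, an aperiodic sumset $S=A_1\longp A_k$ has at least
$|A_1|\longp|A_k|-(k-1)$ elements. We find the asymptotically sharp form of
this estimate in $\Zp$, for every prime $p$, every $k$, and all sizes of the
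summands. Up to an error $o(|S|)$, the numbers $|A_i|$ are bounded above by
integers which add without carries in base $p$ and whose sum is less than
$|S|$. This gives the exact density beyond which $k$ sets must have a periodic
sum. It also gives the asymptotic size of the largest aperiodic maximal set
with $kA\ne\Zp$, for all $k$ if $p\le5$ and for infinitely many $k$ otherwise.

The proof rests on a fact valid in every abelian group: a large aperiodic
sumset acquires a uniquely represented element after a small change of the
summands.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Given subsets $A_1\longc A_k$ of an abelian group $G$, we write
  $$ A_1\longp A_k:=\{a_1\longp a_k\colon a_i\in A_i\}, $$
and shorten this to $kA$ if all the $A_i$ equal $A$. The \emph{period} of a
set $S\seq G$ is the subgroup $\pi(S):=\{g\in G\colon S+g=S\}$, and $S$ is
\emph{aperiodic} if this subgroup is trivial. How small can an aperiodic
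sumset be, given the sizes of its summands? The classical answer is as follows.

\begin{theorem}[Kneser \cite{b:kn}]\label{t:kneser}
If $A_1\longc A_k$ are finite non-empty subsets of an abelian group and
$S:=A_1\longp A_k$ is aperiodic, then
  $$ |S|\ge|A_1|\longp|A_k|-(k-1). $$
\end{theorem}

The question controls the structure of large sets with $kA\ne G$. For $G$
finite, let $\N_k(G)$ be the largest size of an aperiodic set which is maximal
subject to $kA\ne G$. This invariant goes back to Klopsch and Lev \cite{b:kl},
and our notation is that of \cite{b:l16}. Every maximal set is lifted from an
aperiodic maximal set in a quotient group. Moreover, a maximal set $A$
satisfies $\pi(A)=\pi(kA)$, because $k(A+\pi(kA))=kA$. Thus
Theorem~\ref{t:kneser} gives $\N_k(G)\le(|G|-2)/k+1$.

This bound is the truth for cyclic groups of order at least $k+2$
\cite[Theorem~2.5]{b:kl}. Two results show that it can be far from the truth in
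vector spaces.

\begin{theorem}[Davydov and Tombak \cite{b:dt}]\label{t:dt}
For $n\ge4$ we have $\N_3(\Z_2^n)=2^{n-2}+1$.
\end{theorem}

\begin{theorem}[Lev \cite{b:l16}]\label{t:lev}
For $n\ge2$ we have $\N_3(\Z_5^n)=\frac12(3\cdot5^{n-1}-1)$.
\end{theorem}

Sums of more terms in $\Z_2^n$ are studied in \cite{b:l03}, and related
stability problems for sum-free and $(k,\ell)$-sum-free sets in
\cite{b:rz,b:wzg}. For $k\ge4$, Klopsch and Lev expected explicit formulas for
general groups to be very hard to obtain, and perhaps out of reach. When
periodic sums are allowed, the least size of $A_1+A_2$ in $\Zp$ was found by
Yuzvinsky \cite{b:y} for $p=2$ and by Eliahou and Kervaire \cite{b:ek} for all
$p$. Their formulas do not explain the densities $1/4$ and $3/10$ above.

We show that these two densities are instances of one law, which covers any
prime, any number of summands, and summands of any sizes. Call non-negative
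integers $t_1\longc t_k$ \emph{carry-free} if, in each position, their base-$p$
digits add up to at most $p-1$. Such integers give rise to aperiodic sumsets.

\begin{example}\label{x:lex}
Identify each integer in $[0,p^n-1]$ with its vector of digits, and let
$I(t)\seq\Zp$ correspond to $[0,t]$. If $t_1\longc t_k$ are carry-free with sum
$T<p^n$, then
  $$ I(t_1)\longp I(t_k)=I(T). $$
Indeed, a digitwise sum modulo $p$ never exceeds the ordinary sum, and the
opposite inclusion is Lemma~\ref{l:digits} below. The set $I(T)$ is aperiodic
unless $p\mid T+1$. In that case, subtracting $1$ from some $t_i$ with a
non-zero last digit makes the sumset aperiodic. Either way, we get sets with
$|A_i|\ge t_i$ whose sum is aperiodic and has at most $T+1$ elements.
\end{example}

Our main result is that, asymptotically, no other sizes are possible.

\begin{theorem}\label{t:main}
For every integer $k\ge1$ and real $\eps>0$ there is a constant $C=C(k,\eps)$
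with the following property. Let $p$ be a prime, let $A_1\longc A_k\seq\Zp$ be
non-empty, and suppose that $S:=A_1\longp A_k$ satisfies $|S|\ge C|\pi(S)|$.
Then there are carry-free integers $t_1\longc t_k$ such that
  $$ t_i\ge|A_i|-\eps|S|\quad(1\le i\le k)
                       \qquad\text{and}\qquad t_1\longp t_k<|S|. $$
\end{theorem}

With the word ``carry-free'' omitted, this is an approximate form of
Theorem~\ref{t:kneser}. With it, the statement is much stronger even for $k=2$,
where the carry-free pairs form Pascal's triangle modulo $p$. For instance, if
two subsets of $\Z_2^n$ of density $0.26$ have an aperiodic sum, then this sum
has density at least $0.75-o(1)$, rather than just $0.52-o(1)$.

For many summands the gain is exponential. Throughout the paper we write
\begin{equation}\label{e:sr}
  k=s(p-1)+r,\qquad s\ge0,\quad 1\le r\le p-1.
\end{equation}

\begin{corollary}\label{c:growth}
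Suppose that $A_1\longc A_k\seq\Zp$ are non-empty, $|A_1|\le\dotsb\le|A_k|$,
and $S:=A_1\longp A_k$ is aperiodic. If $|S|$ is large enough in terms of $k$
and $\eps>0$, then
  $$ (1+\eps)|S|\ge p^s\,(|A_1|\longp|A_r|). $$
\end{corollary}

Next, define $\theta_p(k):=1/k$ if $k\mid p-1$, and otherwise let
\begin{equation}\label{e:theta}
  \theta_p(k):=\frac{m+\theta_p(k-j)}p,
                       \qquad\text{where } p-1=km+j,\quad 0\le j<k.
\end{equation}
Equality \eqref{e:theta} is also true when $k\mid p-1$. We have
$\theta_p(k)=p^{-s}\theta_p(r)$, and in particular $\theta_2(3)=1/4$. Also,
$\theta_5(3)=3/10$.

\begin{corollary}\label{c:threshold}
If each of the sets $A_1\longc A_k\seq\Zp$ has density at least
$\theta_p(k)+\eps$, where $\eps>0$, then the index of $\pi(A_1\longp A_k)$ is
bounded in terms of $k$ and $\eps$ only. On the other hand, for every $n\ge1$
there are $k$ subsets of $\Zp$, of size at least $\theta_p(k)p^n-1$ each, whose
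sum is aperiodic.
\end{corollary}

Hence a set of density at least $\theta_p(k)+\eps$ with $kA\ne\Zp$ lies in the
inverse image of a set with the same property in a quotient of bounded order.
The threshold often remains sharp when the summands coincide.

\begin{theorem}\label{t:nk}
Fix a prime $p$ and an integer $k\ge1$, and let $n\to\infty$. Then
$\N_k(\Zp)\le(\theta_p(k)+o(1))p^n$. Equality holds whenever $r$ divides $p-1$
or $p+1$; explicitly,
  $$ \N_k(\Zp)\sim\begin{cases}
       \dfrac1r\,p^{n-s} &\text{if } r\mid p-1, \\[10pt]
       \Big(\dfrac{p+1}r-\dfrac12\Big)\,p^{n-s-1}
                         &\text{if } r\mid p+1 \text{ and } r\ge3.
     \end{cases} $$
\end{theorem}

This covers every $k$ when $p\le5$, and every $k\not\equiv5\pmod6$ when $p=7$.
For $p=5$ and $k=1,2,3,\dotsc$ the limiting densities are
  $$ 1,\ \tfrac12,\ \tfrac3{10},\ \tfrac14,\quad
         \tfrac15,\ \tfrac1{10},\ \tfrac3{50},\ \tfrac1{20},\quad\dotsc $$

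Our results are asymptotic, and they recover Theorems~\ref{t:dt}
and~\ref{t:lev} only to within a factor $1+o(1)$. Some error term in
Theorem~\ref{t:main} is unavoidable: by Theorem~\ref{t:dt}, one cannot demand
$t_i\ge|A_i|-1$. When $r$ divides neither $p-1$ nor $p+1$, we obtain only the
upper bound for $\N_k(\Zp)$.

The main step of the proof works in any abelian group. The Kemperman--Scherk
theorem (see \cite{b:ps}) gives the inequality of Theorem~\ref{t:kneser} under a
different hypothesis, namely that some element of $S$ has a unique
representation $a_1\longp a_k$ with $a_i\in A_i$. We show that aperiodicity very
nearly implies this hypothesis.

\begin{theorem}\label{t:unique}
Let $k\ge1$ and $\eps>0$. Suppose that $A_1\longc A_k$ are finite non-empty
subsets of an abelian group, that $S:=A_1\longp A_k$ is aperiodic, and that
$|S|$ is large enough in terms of $k$ and $\eps$. Then there are sets $A_i^*$
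with $|A_i\triangle A_i^*|\le\eps|S|$ such that $S^*:=A_1^*\longp A_k^*$
satisfies $|S^*\stm S|\le\eps|S|$ and contains a uniquely represented element.
\end{theorem}

Unique representation, unlike aperiodicity, can be exploited directly by the
polynomial method, and this is where the carries come from.

Section~\ref{s:aux} contains the tools we need. Theorem~\ref{t:unique} is proved
in Section~\ref{s:unique}, Theorem~\ref{t:main} in Section~\ref{s:main}, and the
consequences in Section~\ref{s:cons}.

We close the introduction by noting that the error term disappears in the
compact group $\Z_p^{\mathbb N}$. Let $\mu$ be its Haar probability measure.

\begin{corollary}\label{c:compact}
Let $A_1\longc A_k\seq\Z_p^{\mathbb N}$ be compact and non-empty. If the period
of $S:=A_1\longp A_k$ is not open, then there are integers $d_{ij}\ge0$ with
$d_{1j}\longp d_{kj}\le p-1$ for each $j\ge1$, such that the numbers
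$\tau_i:=\sum_jd_{ij}p^{-j}$ satisfy $\tau_i\ge\mu(A_i)$ and
$\tau_1\longp\tau_k\le\mu(S)$.
\end{corollary}

\section{Auxiliary Results}\label{s:aux}

We begin with the Pl\"unnecke--Ruzsa inequality.

\begin{lemma}[{see \cite[Section~6.5]{b:tv}}]\label{l:pr}
If $X$ and $U$ are finite non-empty subsets of an abelian group and
$|X+U|\le K|X|$, then $|aU-bU|\le K^{a+b}|X|$ for all integers $a,b\ge0$.
\end{lemma}

The next lemma is Green's removal lemma \cite{b:g}, with the ambient group
replaced by a set of small growth. The proof is that of Kr\'al', Serra, and Vena
\cite{b:ksv}. It uses the following result of Alon and Shapira \cite{b:as}. For
$m\ge3$ and $\gamma>0$ there is $\gamma'>0$ such that, in a digraph with $v$
vertices and at most $\gamma'v^m$ directed $m$-cycles, all these cycles can be
destroyed by deleting at most $\gamma v^2$ arcs.

\begin{lemma}\label{l:removal}
For $m\ge3$, $K\ge1$, and $\eta>0$ there is $\delta>0$ with the following
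property. Let $W$ be a finite subset of an abelian group with $0\in W$ and
$|mW|\le K|W|$, and let $X_1\longc X_m\seq W$. If $g$ has at most
$\delta|W|^{m-1}$ representations in $X_1\longp X_m$, then all of them can be
destroyed by deleting at most $\eta|W|$ elements from each $X_i$.
\end{lemma}

\begin{proof}
Take disjoint copies $V_1\longc V_m$ of $mW$. For $i<m$ and $x\in X_i$, draw an
arc with the label $(i,x)$ from $y\in V_i$ to $y+x\in V_{i+1}$ whenever both
vertices exist. For $x\in X_m$, likewise draw arcs with the label $(m,x)$ from
$y\in V_m$ to $y+x-g\in V_1$. The number of vertices is between $|W|$ and
$mK|W|$, and there are at most $K\delta|W|^m$ directed $m$-cycles. If $\delta$
is small enough, all of these are destroyed by deleting at most $\eta|W|^2/m$
arcs.

Delete $x$ from $X_i$ if at least $|W|/m$ arcs labeled $(i,x)$ were deleted.
This removes at most $\eta|W|$ elements. Any representation $g=x_1\longp x_m$
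yields $|W|$ arc-disjoint cycles, one starting from each point of
$W\seq V_1$. Each of them lost an arc, so some $x_i$ was deleted.
\end{proof}

We also need a simultaneous version of the $L^2$-almost-periodicity theorem of
Croot and Sisask \cite{b:cs}. Since no bounds are required, a short argument
suffices. For a set of indices $I$, let $\nu_I(x)$ be the number of
representations $x=\sum_{i\in I}x_i$ with $x_i\in A_i$. We write $\nu_{ij}$ for
$\nu_{\{i,j\}}$, and similarly for triples.

\begin{lemma}\label{l:almost}
Let $k\ge2$ and $\delta>0$. Suppose that $A_1\longc A_k$ are finite subsets of
an abelian group $G$, each containing $0$, and that $|A_1\longp A_k|\le N$. If
$|A_1|$ is large enough in terms of $k$ and $\delta$, then there is a non-zero
$d\in A_1-A_1$ with
  $$ \sum_x\big(\nu_{ij}(x)-\nu_{ij}(x-d)\big)^2\le\delta^2N^3
                                                  \qquad(1\le i<j\le k). $$
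\end{lemma}

\begin{proof}
Let $S:=A_1\longp A_k$, and let $T_i\colon\ell^2(S)\to\ell^2(G)$ be convolution
with $1_{A_i}$. The squares of the singular values of $T_i$ add up to
$|A_i||S|\le N^2$. Hence $\|T_i\|\le N$, and there is a subspace
$E_i\le\ell^2(S)$ of dimension at most $16\delta^{-2}$ such that $T_i$ has norm
at most $\delta N/4$ on $E_i^\perp$.

For $a\in A_1$ and $j\ge2$, the function $f_{j,a}:=1_{A_j+a}$ lies in
$\ell^2(S)$ and has norm at most $\sqrt N$. By the pigeonhole principle, there
are distinct $a,a'\in A_1$ such that, for all $i<j$, the projection of
$f_{j,a}-f_{j,a'}$ onto $E_i$ has norm at most $\delta\sqrt N/2$. Then
  $$ \|T_i(f_{j,a}-f_{j,a'})\|
      \le N\cdot\frac{\delta\sqrt N}2+\frac{\delta N}4\cdot2\sqrt N
      =\delta N^{3/2}. $$
Since $T_if_{j,a}(x)=\nu_{ij}(x-a)$, we can take $d:=a'-a$.
\end{proof}

The last lemma is an elementary fact about digits.

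\begin{lemma}\label{l:digits}
If $t_1\longc t_k$ are carry-free with sum $T$, and $0\le T'\le T$, then there
are carry-free integers $t_i'\le t_i$ with sum $T'$.
\end{lemma}

\begin{proof}
Assume that $T'<T$, and consider the highest position where $T'$ and $T$ differ.
Keep the digits of the $t_i$ above this position. In this position, decrease
their digits so that they add up to the digit of $T'$. Below it, give the digits
of $T'$ to one number whose digit was decreased, and zeros to all the others.
\end{proof}

\section{Proof of Theorem~\ref{t:unique}}\label{s:unique}

Assume that $\eps<1$. We first dispose of the small summands, replacing every
$A_i$ with $|A_i|<\eps|S|$ by a one-element subset. If at most one set is left
unchanged, then all representations are unique and we are done. Otherwise, the
sum $S'$ of the unchanged sets is aperiodic and satisfies
$\eps|S|\le|S'|\le|S|$, so it suffices to prove the theorem for these sets.
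After a translation, we can therefore assume that
  $$ k\ge2,\qquad 0\in A_i,\qquad |A_i|\ge\eps|S|\quad(1\le i\le k). $$

Let $U:=A_1\cup\dotsb\cup A_k$. For $j\ge2$ we have
$|A_1+A_j|\le|S|\le\eps^{-1}\min\{|A_1|,|A_j|\}$. Lemma~\ref{l:pr} then gives
$|2A_1|\le\eps^{-2}|A_2|\le\eps^{-3}|A_1|$, so that
$|A_1+U|\le k\eps^{-3}|A_1|$. Put
  $$ W:=(k+1)U-(k+1)U,\qquad N:=|W|. $$
By Lemma~\ref{l:pr} again, there is $K=K(k,\eps)$ with
  $$ |S|\le N\le|(k+1)W|\le K|S|. $$
Let $\eta:=\eps/(2^{k+1}K)$. Choose $\delta\in(0,\eta^2/k]$ so small that
Lemma~\ref{l:removal} holds with the parameters $K$ and $\eta/3$ for every
$m\in[3,k+1]$. As $|A_1|\ge\eps|S|$ is large, we can fix $d$ as in
Lemma~\ref{l:almost}.

Aperiodicity now enters: the set $S-d$ is not contained in $S$. We introduce one
more summand,
  $$ A_0:=-\big((S-d)\stm S\big). $$
It is a non-empty subset of $W$, and
\begin{equation}\label{e:miss}
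  0\notin A_0+A_1\longp A_k,\qquad d\in A_0+A_1\longp A_k.
\end{equation}
Call $(a_0\longc a_k)\in A_0\times\dotsb\times A_k$ a \emph{witness} if
$a_0\longp a_k=d$. For $I\seq[0,k]$, write $a_I:=\sum_{i\in I}a_i$.

\begin{lemma}\label{l:three}
For every witness and every $I\seq[0,k]$ with $|I|\ge3$, we have
$\nu_I(a_I)\le\delta N^{|I|-1}$.
\end{lemma}

\begin{proof}
The set $I$ contains two non-zero indices $i<j$ and some third index $l$. By the
choice of $d$ and the Cauchy--Schwarz inequality, for all $x$ we have
  $$ |\nu_{ijl}(x)-\nu_{ijl}(x-d)|
                        \le|A_l|^{1/2}\,\delta N^{3/2}\le\delta N^2. $$
Each further summand multiplies this bound by at most $N$, whence
$|\nu_I(x)-\nu_I(x-d)|\le\delta N^{|I|-1}$. It remains to note that
$\nu_I(a_I-d)=0$. Indeed, a representation of $a_I-d$, together with the
elements $a_i$ for $i\notin I$, would be a representation of $0$, contrary to
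\eqref{e:miss}.
\end{proof}

The analogous estimate can fail for $|I|=2$. However, the witness can be chosen
so that all failures involve one and the same index.

\begin{lemma}\label{l:two}
There are a witness and an index $l\in[0,k]$ such that
$\nu_{ij}(a_i+a_j)\le\eta N$ for all distinct $i,j\in[0,k]\stm\{l\}$.
\end{lemma}

\begin{proof}
Start with any witness. We may assume that, for some distinct indices $l$ and
$m$, the set
  $$ Y:=\{(x,y)\in A_l\times A_m\colon x+y=a_l+a_m\} $$
has more than $\eta N$ elements, as otherwise any $l$ will do.

Suppose first that $i,j\notin\{l,m\}$ are distinct. By Lemmas~\ref{l:three}
and~\ref{l:removal}, we can destroy all representations of $a_i+a_j+a_l+a_m$ by
deleting at most $\eta N/3$ elements from each of $A_i,A_j,A_l,A_m$. A deleted
element destroys at most one pair in $Y$, so some pair in $Y$ survives.
Consequently, no representation of $a_i+a_j$ in $A_i+A_j$ survives, and
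therefore $\nu_{ij}(a_i+a_j)\le2\eta N/3$.

Now let $i\notin\{l,m\}$. If $(x,y)\in Y$, then adding $x$ to a representation
of $a_i+y$ in $A_i+A_m$ gives a representation of $a_i+a_l+a_m$ in
$A_i+A_l+A_m$. As $x$ determines $y$, all representations so obtained are
distinct, and Lemma~\ref{l:three} yields
  $$ \sum_{(x,y)\in Y}\nu_{im}(a_i+y)\le\delta N^2. $$
Summing over $i$ and averaging over $Y$, we find $(x,y)\in Y$ with
  $$ \nu_{im}(a_i+y)\le\frac{k\delta N^2}{|Y|}\le\eta N
                                    \qquad\text{for all } i\notin\{l,m\}. $$
Replace $(a_l,a_m)$ by $(x,y)$. The result is again a witness, and the bound of
the previous paragraph is unaffected.
\end{proof}

Fix a witness and an index $l$ as in Lemma~\ref{l:two}, and let
$J:=[0,k]\stm\{l\}$. For each $I\seq J$ with $|I|\ge2$, destroy all
representations of $a_I$ in $\sum_{i\in I}A_i$ by deleting at most $\eta N$
elements from each of the sets involved. This is possible by Lemma~\ref{l:two}
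if $|I|=2$, and by Lemmas~\ref{l:three} and~\ref{l:removal} if $|I|\ge3$. For
$i\in J$, let $A_i'$ be what remains of $A_i$ after all these deletions. Then
  $$ |A_i\stm A_i'|\le2^k\eta N\le\tfrac12\eps|S|. $$
Define
  $$ A_i^*:=A_i'\cup\{a_i\}\quad(i\in J),
                                 \qquad A_l^*:=A_l\cup\{a_l-d\}. $$

We claim that $0$ has exactly one representation $x_0\longp x_k$ with
$x_i\in A_i^*$. One representation is given by $x_l=a_l-d$ and $x_i=a_i$ for
$i\in J$. In any representation, \eqref{e:miss} forces $x_l=a_l-d$, and hence
$\sum_{i\in J}x_i=a_J$. Let $I:=\{i\in J\colon x_i\ne a_i\}$. Then $x_i\in A_i'$
for $i\in I$, and $\sum_{i\in I}x_i=a_I$. This is absurd if $|I|=1$, and it is
excluded by the deletions if $|I|\ge2$. So $I$ is empty, and the claim follows.

The claim shows that $S^*:=A_1^*\longp A_k^*$ has exactly one element in common
with $-A_0^*$, and that this element is uniquely represented in $S^*$. Finally,
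  $$ S^*\seq S\cup(S-d)=S\cup(-A_0), $$
and therefore
  $$ |S^*\stm S|\le|A_0\stm A_0^*|+1\le\tfrac12\eps|S|+1\le\eps|S|. $$
This proves Theorem~\ref{t:unique}. \qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

For sumsets with a uniquely represented element, the carry-free law holds with
no error term. The argument follows the polynomial proofs of
Kemperman--Scherk type theorems for two summands by Pan and Sun \cite{b:ps} and
Petrov \cite{b:p}. As in \cite{b:ek}, we keep track of which coefficients vanish
modulo $p$.

\begin{proposition}\label{p:poly}
Let $B_1\longc B_k\seq\Zp$, and suppose that some element of
$\Sigma:=B_1\longp B_k$ is uniquely represented. Then there are carry-free
integers $t_i\ge|B_i|-1$ with $t_1\longp t_k<|\Sigma|$.
\end{proposition}

\begin{proof}
Identify $\Zp$ with the additive group of the field with $p^n$ elements. For
$b\in B_i$, let
  $$ w_i(b):=\prod_{b'\in B_i\stm\{b\}}(b-b')^{-1}, $$
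and let $M_i(t):=\sum_{b\in B_i}w_i(b)b^t$. This is the coefficient of
$x^{|B_i|-1}$ in the Lagrange polynomial interpolating $x^t$ on $B_i$. Hence
$M_i(t)=0$ whenever $t<|B_i|-1$.

Let $g$ be the uniquely represented element, and put
$F(z):=\prod_{\sigma\in\Sigma\stm\{g\}}(z-\sigma)$. In the sum
  $$ \sum_{b_1\in B_1\longc b_k\in B_k}
                           w_1(b_1)\dotsm w_k(b_k)\,F(b_1\longp b_k) $$
exactly one term is non-zero. So the sum is non-zero, and it stays non-zero when
$F$ is replaced by a suitable monomial $z^T$ with $T\le\deg F<|\Sigma|$. By the
multinomial theorem, there are $t_1\longc t_k\ge0$ with sum $T$ such that
  $$ \frac{T!}{t_1!\dotsm t_k!}\,M_1(t_1)\dotsm M_k(t_k)\ne0. $$
Thus $t_i\ge|B_i|-1$ for every $i$, and the multinomial coefficient is not
divisible by $p$. By Kummer's theorem, the latter means that the $t_i$ are
carry-free.
\end{proof}

To prove Theorem~\ref{t:main}, let $H:=\pi(S)$. The image of $S$ in $\Zp/H$ is
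aperiodic and has $|S|/|H|\ge C$ elements, while the image of $A_i$ has at least
$|A_i|/|H|$ elements. Since $|H|$ is a power of $p$, carry-free integers remain
carry-free when multiplied by $|H|$. It therefore suffices to treat the case
where $S$ is aperiodic.

Apply Theorem~\ref{t:unique} with $\eps/3$ in place of $\eps$, and then apply
Proposition~\ref{p:poly} to the sets $A_i^*$. We obtain carry-free integers
$t_i^*$ with
  $$ t_i^*\ge|A_i|-\tfrac13\eps|S|-1,\qquad
           T^*:=t_1^*\longp t_k^*\le|S|+\tfrac13\eps|S|-1. $$
By Lemma~\ref{l:digits}, there are carry-free integers $t_i\le t_i^*$ with sum
$\min\{T^*,|S|-1\}$. The total decrease is at most $\eps|S|/3$. Hence
$t_i\ge|A_i|-\frac23\eps|S|-1\ge|A_i|-\eps|S|$, provided that $C\ge3/\eps$.
\qed

\section{From carry-free integers to $\N_k(\Zp)$}\label{s:cons}

We first derive the three corollaries.

\begin{proof}[Proof of Corollary~\ref{c:growth}]
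Let $t_1\le\dotsb\le t_k$ be carry-free, and write $T_j:=t_1\longp t_j$. We
claim that $T_{j+p-1}\ge pT_j$ whenever $j+p-1\le k$.

Assume that $T_j>0$. Let $h$ be the largest power of $p$ not exceeding $T_j$,
and let $c$ be the leading digit of $T_j$, so that $T_j<(c+1)h$. As there are no
carries, $t_j\ge h$. Suppose that exactly $m$ of the numbers
$t_{j+1}\longc t_{j+p-1}$ are smaller than $ph$. Each of these has a non-zero
digit in the position of $h$, whence $c+m\le p-1$. Consequently,
  $$ T_{j+p-1}-T_j\ge mh+(p-1-m)ph=(p-1)(p-m)h\ge(p-1)T_j, $$
as claimed. It follows that $T_k\ge p^sT_r$.

Now apply Theorem~\ref{t:main} with $\eps':=\eps/(k2^k)$. The $r$ smallest of
the resulting integers add up to at least $|A_1|\longp|A_r|-r\eps'|S|$. Since
$rp^s\le k2^k$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:threshold}]
Let $f(k,n)$ be the largest value of $\min_it_i$ over all carry-free $k$-tuples
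with sum less than $p^n$. We show by induction on $n$ that
\begin{equation}\label{e:f}
  \theta_p(k)p^n-1\le f(k,n)\le\theta_p(k)p^n.
\end{equation}
For $n=0$ this holds because $0<\theta_p(k)\le1$. Let $n\ge1$, and write
$p-1=km+j$ with $0\le j<k$. In view of \eqref{e:theta}, it suffices to check
that
  $$ f(k,n)=mp^{n-1}+f(k-j,n-1). $$

Consider the digits of the $t_i$ in the position of $p^{n-1}$. If one of them is
less than $m$, then $\min_it_i<mp^{n-1}$. Otherwise, at least $k-j$ of them
equal $m$, and looking at the lower digits of $k-j$ such numbers gives the upper
bound. For the lower bound, take $j$ numbers equal to $(m+1)p^{n-1}$, and obtain
the others by adding $mp^{n-1}$ to an optimal $(k-j)$-tuple. This proves
\eqref{e:f}.

The second assertion of the corollary follows from \eqref{e:f} and
Example~\ref{x:lex}. Under the hypothesis of the first assertion, \eqref{e:f}
shows that the conclusion of Theorem~\ref{t:main} fails for $\eps/2$. Hence
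$S:=A_1\longp A_k$ satisfies $\eps p^n\le|S|<C(k,\eps/2)\,|\pi(S)|$, which
bounds the index of $\pi(S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:compact}]
We may assume that $\mu(S)>0$. Let $K_n$ be the subgroup of sequences whose
first $n$ terms vanish, and let $H_n:=\pi(S+K_n)$. The open subgroups $H_n$
decrease. Their intersection lies in $\pi(S)$, because $S=\bigcap_n(S+K_n)$. As
$\pi(S)$ is not open, the index of $H_n$ tends to infinity.

We can therefore apply Theorem~\ref{t:main} to the images of the $A_i$ in
$\Z_p^{\mathbb N}/K_n\cong\Zp$, with $\eps$ tending to $0$ slowly. This gives
carry-free integers $t_i^{(n)}$ with
  $$ p^{-n}t_i^{(n)}\ge\mu(A_i)-o(1),\qquad
          \sum_ip^{-n}t_i^{(n)}<\mu(S+K_n)=\mu(S)+o(1). $$
Pass to a subsequence along which every digit of every number $p^{-n}t_i^{(n)}$
is eventually constant, and let the $d_{ij}$ be the limiting digits.
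\end{proof}

We turn to Theorem~\ref{t:nk}. If $A$ is aperiodic and maximal subject to
$kA\ne\Zp$, then $kA$ is aperiodic, so the upper bound follows from
Corollary~\ref{c:threshold}. For the lower bounds, call a set $B\seq\Zp$
\emph{$k$-tight} if
  $$ 0<|\Zp\stm kB|<\min\{p,|B|\}. $$

\begin{lemma}\label{l:cone}
If $B\seq\Zp$ is $k$-tight, then $\N_k(\Zp)\ge|B|$, and $\Z_p^{n+1}$ contains a
$(k+p-1)$-tight set of size $|B|+1$.
\end{lemma}

\begin{proof}
Extend $B$ to a set $A$ which is maximal subject to $kA\ne\Zp$. The complement
of $kA$ is non-empty and has fewer than $p$ elements. So $kA$ is aperiodic, and
hence so is $A$. This proves the first assertion.

Write $H:=\Zp$ and $\Z_p^{n+1}=H\oplus\langle e\rangle$, and let
$B':=B\cup\{e\}$. From $|kB|+|B|>|H|$ we get $(k+1)B=H$. Hence $(k+p-1)B'$
contains the coset $ce+H$ for every $c\in[0,p-2]$. Its intersection with the
remaining coset is the union of the sets $(p-1)e+(k-ip)B$ over $0\le i\le k/p$.
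Since $pb=0$ for $b\in B$, we have $(k-ip)B\seq kB$. Thus the complement of
$(k+p-1)B'$ is $(p-1)e+(H\stm kB)$.
\end{proof}

It remains to construct $r$-tight sets. Let $n\ge2$.

\begin{example}\label{x:minus}
Suppose that $r\mid p-1$. All $n$ digits of $t:=(p^n-1)/r$ equal $(p-1)/r$, so
$r$ copies of $t-1$ are carry-free. By Example~\ref{x:lex}, the set $B:=I(t-1)$
satisfies $|\Zp\stm rB|=r$. Hence $B$ is $r$-tight, and $|B|=(p^n-1)/r$.
\end{example}

The next construction extends those given in \cite{b:l16} for $r=3$.

\begin{example}\label{x:plus}
Suppose that $p+1=ru$ with $3\le r\le p-1$, so that $u\ge2$. Write
$\Zp=H\oplus\langle e\rangle$, and let $X\seq H\stm\{0\}$ contain exactly one
element of each pair $\{x,-x\}$. Put
  $$ B_0:=\{0\},\quad B_1:=X,\quad B_2:=H\stm\{0\},
                                  \quad B_j:=H\ \ (3\le j\le u), $$
and let $B:=\bigcup_{j=0}^u\big((u-j)e+B_j\big)$. Then $rB$ is the union of the
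sets
  $$ (1-\sigma)e+B_{j_1}\longp B_{j_r},
                       \qquad\text{where } \sigma:=j_1\longp j_r\in[0,p+1]. $$
The coset $-e+H$ is reached only when $\sigma=2$, and then we get
$B_2\cup2X=H\stm\{0\}$. Every other coset corresponds to some
$\sigma\in[3,p+1]$. Such a value can be attained with $j_1\ge2$ and $j_2\ge1$,
and then $B_{j_1}+B_{j_2}=H$. Thus $rB=\Zp\stm\{-e\}$. So $B$ is $r$-tight, and
$|B|=(u-\frac12)p^{n-1}-\frac12$.
\end{example}

Now let $n\ge s+2$. Take one of these examples in dimension $n-s$ and apply
Lemma~\ref{l:cone} repeatedly. This gives
  $$ \N_k(\Zp)\ge\begin{cases}
      \dfrac{p^{n-s}-1}r+s &\text{if } r\mid p-1, \\[10pt]
      \Big(\dfrac{p+1}r-\dfrac12\Big)p^{n-s-1}-\dfrac12+s
                           &\text{if } r\mid p+1 \text{ and } r\ge3.
     \end{cases} $$
In the first case $\theta_p(r)=1/r$. In the second case $p-1=r(u-1)+(r-2)$, so
\eqref{e:theta} gives $\theta_p(r)=(u-\frac12)/p$. Since
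$\theta_p(k)=p^{-s}\theta_p(r)$, the lower bound matches the upper bound
asymptotically in both cases. This completes the proof of Theorem~\ref{t:nk}.
\qed

\end{document}
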